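\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Rs}{\mathcal{R}_s(\gp)}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Huneke's condition and negative curves]{Huneke's condition for space monomial curves having negative curves of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gp$ be the ideal of a space monomial curve in characteristic $0$, and suppose that $\gp^{(r)}$ contains a negative curve. For $r=1$, Kurano and Nishida showed that the symbolic Rees ring of $\gp$ is Noetherian if and only if Huneke's condition can be satisfied in one explicit symbolic power $\gp^{(u)}$. We define the index $u$ for every negative curve, and prove that finite generation is decided in the symbolic power of order $\lcm(r,u)$. This number can be computed modulo a prime, and in the Noetherian case it is the standard Veronese degree. We prove that $u$ itself suffices for $r\le3$ and for large classes of negative curves with $r$ unbounded. It does not suffice for $r=4$, and no fixed multiple of $u$ suffices for all $r$.
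\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $a,b,c$ be pairwise coprime positive integers. Grade $S=K[x,y,z]$ by giving $x,y,z$ the degrees $a,b,c$, and let $\gp$ be the ideal of the monomial curve with these exponents. Huneke~\cite{Hu} and Cutkosky~\cite{Cu} characterized finite generation of $\Rs=\bigoplus_{m\ge0}\gp^{(m)}T^m$ by the existence of a suitable pair of polynomials $\xi,\eta$. Such a pair need not exist \cite{GNW,GK}. As no degree is prescribed for it, these criteria are not finite tests.

An irreducible $\xi\in[\gp^{(r)}]_d$ with $d<r\sqrt{abc}$ is called a \emph{negative curve}. If $abc$ is not a square, $\Rs$ can be Noetherian only if a negative curve exists \cite{Cu}. Let $\pi:X\to\Proj S$ be the blow-up at $V_+(\gp)$, and let $C$ be the proper transform of $V_+(\xi)$.

Assume that the characteristic is $0$. Kurano and Nishida \cite[Theorem~1.1]{KN} treated the case where $\gp$ needs three generators and one of them, $z^u-x^{s_3}y^{t_3}$, is a negative curve. They proved that, if $\eta$ exists at all, then it can be found in $\gp^{(u)}$. Inagawa and Kurano~\cite{IK} turned this into a count of lattice points. Gonz\'alez-Anaya, Gonz\'alez and Karu~\cite{GGK1} adapted the method to two families with $r$ arbitrary. The closest result to ours is due to Kurano \cite[Theorem~3.1]{Ku}. He obtains $\eta$ in a given degree under two hypotheses: $C\simeq\pp^1$, and a certain first cohomology group vanishes. We remove the first hypothesis completely. We remove the second in many cases, and show that it cannot be removed in general.

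To state the results, fix a negative curve $\xi\in[\gp^{(r)}]_d$. Let $E$ be the exceptional curve and $A$ the pull-back of $\oo(1)$. Put
\[
s=a+b+c,\qquad n(m)=\frac{abc\,rm}{d},\qquad L_m=n(m)A-mE,
\]
so that $L_m.C=0$. Following \cite{KN}, consider the semigroup
\[
\HC=\{m>0\mid n(m)\in\zz\ \text{ and }\ [\gp^{(m)}]_{n(m)}\not\subset\xi S\}.
\]
It consists of those $m$ for which $\xi$ and some homogeneous $\eta\in\gp^{(m)}$ satisfy Huneke's condition $\ell_S(S/(x,\xi,\eta))=rm\cdot\ell_S(S/(x)+\gp)$. Whether a given $m$ lies in $\HC$ is a question of linear algebra.

The \emph{index} $u$ of $\xi$ is the least $m>0$ such that $n(m)\in\zz$, the divisor $L_m$ is Cartier along $C$, and $\oo_X(L_m)|_C\simeq\oo_C$. We put $u=\infty$ if there is no such $m$. In the setting of \cite{KN}, it is the exponent $u$ above.

In characteristic $0$ we may take $\xi\in\zz[x,y,z]$. Call an odd prime $p$ \emph{good} if it divides no non-zero coefficient of $\xi$, and $\xi$ is irreducible modulo $p$. All but finitely many primes are good. Let $u_p$ be the index of the negative curve $\xi$ mod $p$.

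\begin{Theorem}\label{main1}
Let $K$ be of characteristic $0$, and let $\xi\in[\gp^{(r)}]_d$ be any negative curve.
\begin{itemize}
\item[(1)] $\Rs$ is Noetherian if and only if $u<\infty$ and $\lcm(r,u)\in\HC$.
\item[(2)] Suppose that $\Rs$ is Noetherian and $m>0$. Then $\gp^{(mi)}=(\gp^{(m)})^i$ for all $i>0$ if and only if $\lcm(r,u)$ divides $m$.
\item[(3)] For every good prime $p$, $u_p$ is finite and $u\in\{u_p,\infty\}$. Hence $\Rs$ is Noetherian if and only if $\lcm(r,u_p)\in\HC$.
\end{itemize}
\end{Theorem}

Thus finite generation is decidable whenever a negative curve exists, whatever its genus and singularities. For $C\simeq\pp^1$, part (1) also follows from \cite[Theorem~3.1, Remark~3.2]{Ku}. Part (2) says that $\lcm(r,u)$ is exactly the standard Veronese degree in the sense of \cite{GS}. We prove (3) in Section~2, and (1) and (2) in Section~3.

We always have $\HC\subset u\zz$. The literal generalization of \cite[Theorem~1.1]{KN} would say that $u\in\HC$ whenever $\Rs$ is Noetherian. For an irreducible binomial $f\in\gp$ of degree $e$, put
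\[
h(n)=\dim_K(S/fS)_n=\dim_KS_n-\dim_KS_{n-e}.
\]
By analogy with \cite[Section~4]{KN}, we say that $\xi$ satisfies the \emph{condition EU} with respect to $f$ if
\[
h(d-ke)\ge r-k\qquad(1\le k\le r-2).
\]
Negative curves with this property exist for every $r$ (Remark~\ref{families}).

\begin{Theorem}\label{main2}
In the setting of Theorem~\ref{main1}, suppose that $\Rs$ is Noetherian. Let $m$ be a positive multiple of $u$.
\begin{itemize}
\item[(1)] If $r\le3$, then $m\in\HC$.
\item[(2)] Assume the condition EU with respect to $f$. If $m\ge r-1$, then $m\in\HC$. If $m\le r-2$, then $m\notin\HC$ if and only if $h(n(m)-ke)=m-k$ for $0\le k\le m$.
\item[(3)] If $m\ge r-1$ and $m(abc\,r^2-d^2)>d(d-rs)$, then $m\in\HC$.
\end{itemize}
\end{Theorem}

Part (3) is proved in Section~3, and parts (1) and (2) in Section~4. In Section~5 we show that the literal generalization is false. It fails for $(a,b,c)=(5,7,11)$, where $r=4$ and $C\simeq\pp^1$, so the bound in (1) is sharp. It can also fail by an arbitrarily large factor.

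\begin{Theorem}\label{main3}
Let $K$ be of characteristic $0$. For an integer $q\ge2$, put
\[
t=q^2+q-1,\quad a=q(q+2),\quad b=(q+1)t,\quad c=bt-aq^2.
\]
Then there is a negative curve with $r=qt-1$ and $d=bc$. Its index is $1$, while $\HC$ is the semigroup generated by $q$ and $t$.
\end{Theorem}

Here the largest integer outside $\HC$ is $qt-q-t=(1-o(1))r$. We do not know whether, in the Noetherian case, $\HC$ always contains every multiple $m\ge r-1$ of $u$.

\section{The index and mod $p$ reduction}

We have $A^2=1/abc$, $A.E=0$, $E^2=-1$ and $K_X=-sA+E$. For a Weil divisor $M$ we write $H^i(M)$ for $H^i(X,\oo_X(M))$. Then $H^0(nA-mE)=[\gp^{(m)}]_n$, and $H^1(M)$ is dual to $H^1(K_X-M)$.

Let $I$ be the ideal sheaf of the point $V_+(\gp)$. We have $H^1(\Proj S,\oo(n))=0$ for all $n$, and $R^1\pi_*\oo_X(-mE)=0$ for $m\ge0$. Hence
\begin{equation}\label{coker}
H^1(nA-mE)\simeq\operatorname{Coker}\bigl(S_n\to H^0(\oo(n)/I^m\oo(n))\bigr)\qquad(m\ge0).
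\end{equation}
The target has dimension $\binom{m+1}2$. In particular $H^1(nA)=0$ for all $n$.

The following facts hold over any field; see \cite{Hu,Cu} and \cite[Proposition~2.1, Remark~2.4]{Ku}.
\begin{itemize}
\item[(N1)] A homogeneous element of $\gp^{(m)}\setminus\xi S$ has degree at least $n(m)$.
\item[(N2)] The negative curve is unique up to a scalar and may be chosen over the prime field. It is absolutely irreducible and is not in $\gp^{(r+1)}$. Thus $C\sim dA-rE$.
\item[(N3)] $\Rs$ is Noetherian if and only if $\HC\ne\emptyset$.
\end{itemize}
Neither $\HC$ nor $u$ changes under field extension.

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(1)] A non-zero homogeneous $g\in\gp^{(m)}$ has degree at least $md/r$. If equality holds, then $r\mid m$ and $g\in K\xi^{m/r}$.
\item[(2)] $n(r-1)<d$.
\item[(3)] If $m\in\HC$, then some member of $|L_m|$ is disjoint from $C$. In particular $u<\infty$ and $u\mid m$.
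\end{itemize}
\end{Lemma}

\begin{proof}
(1) The order along $\gp$ is additive on products, and $n(1)>d/r$. Apply (N1) to the irreducible factors of $g$ other than $\xi$.

(2) Apply (N1) to a non-zero partial derivative of $\xi$.

(3) An effective divisor $D$ with $D.C=0$ which does not contain $C$ is disjoint from $C$. The integers $m$ satisfying the three conditions in the definition of $u$ form a group.
\end{proof}

The divisor $nA$ is Cartier away from the three vertices of $\Proj S$. It is Cartier at $V_+(y,z)$ if and only if $a\mid n$, and this vertex lies on $C$ if and only if no power of $x$ occurs in $\xi$. The same holds for the other two vertices. Let $d'$ be $d$ divided by the product of the degrees of those variables a power of which occurs in $\xi$. Then $L_m$ is integral and Cartier along $C$ if and only if $d'\mid rm$. Therefore
\begin{equation}\label{u0}
u=u_0\cdot\bigl(\text{order of }\oo_X(L_{u_0})|_C\text{ in }\Pic C\bigr),\qquad u_0=\frac{d'}{\gcd(d',r)}.
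\end{equation}
If $C\simeq\pp^1$, then $u=u_0$. In the setting of \cite[Theorem~1.1]{KN} we have $r=1$ and $C\simeq\pp^1$ by \cite[Lemma~3.2]{KN}, and $d'$ is the exponent of $z$ in $\xi$.

The next proposition is the classical injectivity of reduction on torsion. The behavior of such orders modulo $p$ also plays a central role in \cite{CLTU}. We give a proof because $C$ may be singular.

\begin{Proposition}\label{modp}
Let $K$ be of characteristic $0$ and let $p$ be a good prime. Then $u_p<\infty$. If $u<\infty$, then $u=u_p$.
\end{Proposition}

\begin{proof}
Blow up $\Proj\zz_p[x,y,z]$ along the section $(1,1,1)$, and let $\mathcal C$ be the proper transform of $V_+(\xi)$. By (N2), $\xi$ has order exactly $r$ along this section on both fibers. Hence $\mathcal C$ is flat and projective over $\zz_p$, and its fibers are the negative curves over $\mathbb Q_p$ and $\mathbb F_p$. Both are geometrically integral. Let $C_p$ be the closed fiber.

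The number $u_0$ is the same for both fibers, and $L_{u_0}$ defines a line bundle $\mathcal L$ on $\mathcal C$ of degree $0$ on the fibers. Since $\Pic^0(C_p)$ is finite, so is $u_p$.

Suppose that $\mathcal L^N$ is trivial on the generic fiber. A generator of $H^0(\mathcal C,\mathcal L^N)\simeq\zz_p$ restricts to a non-zero section on each fiber. It vanishes nowhere because the degree is $0$. Thus $\mathcal L^N$ is trivial. By (\ref{u0}), it remains to show that the kernel of $\Pic\mathcal C\to\Pic C_p$ is torsion-free.

By Grothendieck's existence theorem we may replace $\mathcal C$ by its $p$-adic formal completion, with structure sheaf $\widehat\oo$. Since $H^0(\oo_{C_p})=\mathbb F_p$, the kernel is $H^1(1+p\widehat\oo)$. As $p$ is odd, $p^{-1}\log$ identifies it with the $\zz_p$-module $H^1(\widehat\oo)$. This module has no $p$-torsion, because $H^0(\widehat\oo)\to H^0(\oo_{C_p})$ is surjective.
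\end{proof}

\begin{Remark}
For $m\ge r$ divisible by $u_0$, the sheaf $\pi_*(\oo_X(L_m)|_C)$ is the image of $I^m\oo(n(m))$ in $\oo_{V_+(\xi)}(n(m))$. Hence $\lcm(r,u_p)$ is the least positive multiple $m$ of $\lcm(r,u_0)$ such that, over $\mathbb F_p$, some element of $S_{n(m)}\setminus\xi S$ lies in $\xi S_\gp+\gp^mS_\gp$. So the test in Theorem~\ref{main1}~(3) consists of finitely many rank computations.
\end{Remark}

\section{Proof of Theorem~\ref{main1}}

From now on $K$ is algebraically closed of characteristic $0$. We write $kC$ also for the subscheme defined by $\oo_X(-kC)$. The following lemma is proved in \cite{IK} for $r=1$ and in \cite[Section~3]{Ku} for $C\simeq\pp^1$; compare also \cite[Section~4]{GGK1}. With our definition of $u$, the argument works for every $C$.

\begin{Lemma}\label{lift}
Suppose that $\Rs$ is Noetherian, and let $m$ be a positive multiple of $u$.
\begin{itemize}
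\item[(1)] $\oo_X(L_m)|_{kC}$ is trivial for every $k\ge1$.
\item[(2)] If $H^1(L_m-kC)=0$ for some $k\ge1$, then $m\in\HC$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) Let $\mathcal N$ be the nilradical of $\oo_{kC}$. Since $H^0(\oo_C^\times)=K^\times$, the kernel of $\Pic kC\to\Pic C$ is $H^1(1+\mathcal N)$. The logarithm identifies it with the vector space $H^1(\mathcal N)$, so it is torsion-free. The bundle $\oo_X(L_m)|_{kC}$ lies in this kernel. It is torsion by (N3) and Lemma~\ref{basic}~(3), hence trivial.

(2) A nowhere vanishing section on $kC$ lifts to an element of $H^0(L_m)$. This element is not divisible by $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that $\Rs$ is Noetherian. Then $u<\infty$. For $m=\lcm(r,u)$, the divisor $L_m-(m/r)C$ is linearly equivalent to a multiple of $A$. Hence $m\in\HC$ by (\ref{coker}) and Lemma~\ref{lift}. The converse is (N3). This proves (1), and (3) follows from Proposition~\ref{modp}.

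For (2), first let $m$ be a multiple of $\lcm(r,u)$. Put $D_1=(m/r)C$ and take $D_2\in|L_m|$ disjoint from $C$, with equation $\eta$. For $M=nA-imE$ with $i\ge2$, consider the complex
\[
0\to\bigoplus_{j=1}^{i-1}\oo_X(M-jD_1-(i-j)D_2)\to\bigoplus_{j=0}^{i-1}\oo_X(M-jD_1-(i-1-j)D_2)\to\oo_X(M)\to0.
\]
The $j$th summand on the left maps to the $j$th and $(j-1)$st middle summands by inclusions with opposite signs, and the next map is the sum. The complex is exact off $D_1$ and off $D_2$, hence everywhere. The divisors on the left are equivalent to multiples of $A$, so their $H^1$ vanishes. Taking sections for all $n$ gives
\[
\gp^{(mi)}=(\xi^{m/r},\eta)^{i-1}\gp^{(m)}=(\gp^{(m)})^i.
\]

Conversely, suppose that $\gp^{(mi)}=(\gp^{(m)})^i$ for all $i$. Since $\xi^m\in(\gp^{(m)})^r$, the ideal $\gp^{(m)}$ has a non-zero homogeneous element of degree at most $md/r$. So $r\mid m$ by Lemma~\ref{basic}~(1). Next take $l\in\HC$ and $\eta\in[\gp^{(l)}]_{n(l)}\setminus\xi S$. Since $\eta^m\in(\gp^{(m)})^l$, the set $\gp^{(m)}\setminus\xi S$ has a homogeneous element of degree at most $mn(l)/l=n(m)$. By (N1) we get $m\in\HC$, so $u\mid m$.
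\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}~(3)]
Put $\kappa=(m+1)/r\ge1$. The $\mathbb Q$-divisor
\[
N=L_m-K_X-\kappa C\equiv(n(m)+s-\kappa d)A
\]
is nef and big, since the assumed inequality says that the coefficient of $A$ is positive. Let $\mu:\widetilde X\to X$ be a log resolution of $(X,C)$, and put
\[
\mathcal F=\mu_*\oo_{\widetilde X}(K_{\widetilde X}+\lceil\mu^*N\rceil).
\]
The Kawamata--Viehweg theorem \cite[Theorem~9.1.18]{La} gives $H^1(\widetilde X,K_{\widetilde X}+\lceil\mu^*N\rceil)=0$. Hence $H^1(X,\mathcal F)=0$.

We have $\mathcal F\subset\oo_X(L_m-\lfloor\kappa\rfloor C)\subset\oo_X(L_m-C)$. Since $X$ has only quotient singularities, its discrepancies exceed $-1$, and so $\mathcal F=\oo_X(L_m)$ off $C$. Therefore $\mathcal F\supset\oo_X(L_m-kC)$ for $k\gg0$. By Lemma~\ref{lift}~(1), $\oo_X(L_m)/\mathcal F$ has a section whose restriction to $C$ is non-zero. It lifts to $H^0(L_m)$, so $m\in\HC$.
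\end{proof}

\section{The condition EU for negative curves}

The monomials of degree $n$ correspond to the lattice points of a triangle $\Delta_n$. Fix an irreducible binomial $f\in\gp$ of degree $e$. The quotient of its two monomials is a primitive lattice vector. A \emph{column} of $\Delta_n$ is the set of its lattice points on a line parallel to this vector. Strings of $k+1$ consecutive points of a column correspond to monomials of degree $n-ke$. Hence $h(n-ke)$ is the number of columns of $\Delta_n$ with more than $k$ points.

We use the following lemma of Ebina and Uchisawa.

\begin{Lemma}[{\cite[Lemma~4.5]{KN}}]\label{EU}
Let $Z\subset\zz^2$ consist of $1,2,\dots,m$ points on $m$ distinct vertical lines. Then no non-zero Laurent polynomial supported on $Z$ lies in $(v-1,w-1)^mK[v^{\pm1},w^{\pm1}]$.
\end{Lemma}

For $m\ge0$, call the pair $(n,m)$ \emph{full} if $h(n-ke)\ge m-k$ for $0\le k<m$. In this case $\Delta_n$ contains a set $Z$ as in Lemma~\ref{EU}. Since $Z$ has $\binom{m+1}2$ points, (\ref{coker}) shows that
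\begin{equation}\label{full}
H^1(nA-mE)=0\quad\text{if $(n,m)$ is full.}
\end{equation}

The key point is the following subadditivity.

\begin{Lemma}\label{subadd}
For all integers $n_1,n_2$ we have
\[
h(n_1+n_2+s-e)\le h(n_1)+h(n_2)+1.
\]
\end{Lemma}

\begin{proof}
The ring $S/fS$ is a two-dimensional Gorenstein domain with $a$-invariant $e-s$. So on the curve $F=V_+(f)$ we have
\[
\chi(n):=\chi(\oo_F(n))=h(n)-h(e-s-n).
\]
Put $n_3=n_1+n_2+s-e$. We may assume $h(n_3)>0$. The point $V_+(\gp)$ is a smooth point of $F$, and every $\oo_F(n)$ is invertible there. Choose $0\ne g\in(S/fS)_{n_3}$ vanishing to order at least $h(n_3)-1$ at this point.

Multiplication by $g$ embeds $\oo_F(e-s-n_2)$ into $\oo_F(n_1)$. The cokernel has finite length at least $h(n_3)-1$. Therefore
\[
h(n_3)-1\le\chi(n_1)-\chi(e-s-n_2)=\chi(n_1)+\chi(n_2)\le h(n_1)+h(n_2).\qedhere
\]
\end{proof}

\begin{Proposition}\label{dich}
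Assume the condition EU with respect to $f$. Let $n+n'=d-s$ and $j+j'=r-1$, where $j,j'\ge0$. Then $(n,j)$ or $(n',j')$ is full.
\end{Proposition}

\begin{proof}
Otherwise there are $0\le k<j$ and $0\le k'<j'$ with
\[
h(n-ke)\le j-k-1,\qquad h(n'-k'e)\le j'-k'-1.
\]
Put $l=k+k'+1$, so that $1\le l\le r-2$. Lemma~\ref{subadd} gives $h(d-le)\le r-l-1$. This contradicts the condition EU.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}~(2)]
Write $m=kr+j$ with $0\le j<r$. Put $n=n(m)-kd$, $n'=d-s-n$ and $j'=r-1-j$. Then
\[
L_m-kC\sim nA-jE,\qquad K_X-(L_m-(k+1)C)\sim n'A-j'E.
\]
Suppose $m\notin\HC$. By Lemma~\ref{lift}, (\ref{full}) and duality, $(n',j')$ is not full. In particular $j'\ge1$. By Proposition~\ref{dich}, $(n,j)$ is full, and so Lemma~\ref{lift} forces $k=0$. Thus $m=j\le r-2$.

Now $n=n(m)<d$ by Lemma~\ref{basic}~(2), so $m\notin\HC$ means $[\gp^{(m)}]_n=0$. Hence
\[
\sum_{l\ge0}h(n-le)=\dim S_n\le\binom{m+1}2.
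\]
Since $(n,m)$ is full, we get $h(n-le)=m-l$ for $0\le l\le m$.

Conversely, these equalities say that the non-empty columns of $\Delta_{n(m)}$ have $1,2,\dots,m$ points. Then $[\gp^{(m)}]_{n(m)}=0$ by Lemma~\ref{EU}.
\end{proof}

\begin{Lemma}\label{three}
If $r=3$, then $\xi$ satisfies the condition EU with respect to some $f$.
\end{Lemma}

\begin{proof}
Let $Z$ be the set of lattice points of $\Delta_d$, let $N=\#Z$, and let $\Pi$ be the convex hull of $Z$. It suffices to find a non-degenerate parallelogram with vertices in $Z$, since a side of it gives $f$ with $h(d-e)\ge2$. Suppose there is none.

By Lemma~\ref{basic}~(1), every binomial in $\gp$ has degree greater than $d/3$. So no four points of $Z$ are collinear. As $\xi\in\gp^{(3)}$, its coefficients $c_\alpha$ satisfy $\sum_{\alpha\in Z}c_\alpha Q(\alpha)=0$ for every polynomial $Q$ of degree at most $2$. Five or fewer points, no four collinear, impose independent conditions on conics. Hence $N\ge6$, and $Z$ lies on a conic if $N=6$.

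Let $B\ge3$ be the number of lattice points on the boundary of $\Pi$. By Pick's formula, $2\Pi$ has $4N-B-3$ lattice points. The sums of two distinct points of $Z$ are pairwise distinct, and none is a vertex of $2\Pi$. Hence
\[
\binom N2\le4N-B-6,
\]
which forces $N=6$ and $B=3$.

Two points of $Z$ are congruent modulo $2$, so $Z$ contains three collinear points. The conic through $Z$ therefore consists of two lines, each containing three points of $Z$. One of them contains two vertices of the triangle $\Pi$. This contradicts $B=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}~(1)]
For $r\le2$ the condition EU is empty. By part (2) and Lemma~\ref{three}, only the case $r=3$, $m=u=1$ remains. Suppose $1\notin\HC$, and put $n=n(1)=3abc/d$. The proof of (2) shows that
\[
\dim S_n=1,\qquad S_{d-s-n}=0.
\]

If $C$ contained two vertices, then $S_n$ would contain powers of two variables. If it contained none, then $abc\mid d$, so $n\mid3$ and $abc<n^2$. Then $n=3$ and the weights are $1,1,c$ or $1,2,3$ up to order, so that $\dim S_n\ge2$. Thus $C$ contains exactly one vertex, say $V_+(y,z)$. Then $a\mid n$ and $bc\mid d$. Since $y^c-z^b\in\gp$, we have $bc>d/3$. Hence $d=bc$ and $n=3a$.

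Let $H$ be the monoid generated by $b$ and $c$. From $\dim S_{3a}=1$ we get $a,2a,3a\notin H$. Since $H$ is symmetric and $bc-b-c-4a\notin H$, we get $4a\in H$.

Write $a=\nu c-\mu b$ with integers $\mu,\nu$, and put $J=[\mu/c,\nu/b]$. For $i>0$, we have $ia\in H$ if and only if $iJ$ contains an integer. So $J$ contains a fraction with denominator $4$, but none with denominator at most $3$. Changing $(\mu,\nu)$ translates $J$ by an integer, and exchanging $b$ and $c$ replaces $J$ by $-J$. Hence we may assume $J\subset(0,1/3)$. Then $z^\nu-xy^\mu\in\gp$ has degree $\nu c<d/3$. This contradicts Lemma~\ref{basic}~(1).
\end{proof}

\begin{Lemma}\label{tent}
Let $\Delta$ be a triangle whose projection to the first axis is $[0,m]$. Suppose that its area is less than $m^2/2$ and that it has $\binom{m+1}2+1$ lattice points. Then its vertical columns have $1,1,2,3,\dots,m$ points, in some order.
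\end{Lemma}

\begin{proof}
The longest vertical chord has length $\lambda<m$. For $1\le k\le\lambda$, the chords of length at least $k$ lie over an interval of length $m(1-k/\lambda)<m-k$. So for $1\le k\le m$, at most $m-k$ columns have more than $k$ points. At most $m+1$ columns are non-empty. These bounds add up to $\binom{m+1}2+1$, so all of them are attained.
\end{proof}

\begin{Remark}\label{families}
The condition EU holds whenever $\Delta_d$ contains the lattice points of a triangle as in Lemma~\ref{tent} with $m=r$. The triangles $IT_K(M,N)$ and $RT_K(M,N)$, which support the two-parameter families of negative curves in \cite[Section~4.1]{GGK2}, are of this kind.

The condition also holds for Kurano's example $(5,103,169)$. There $r=7$, $u=59$, and the columns of $\Delta_d$ have $1,3,5,7,6,4,2,1$ points \cite[Section~2]{Ku}. So Theorem~\ref{main2}~(2) contains his reduction to the $59$th symbolic power.
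\end{Remark}

\section{Examples in which the minimal degree exceeds the index}

The negative curves of Theorem~\ref{main3} form the special family of \cite{GGK2}, with parameter $q+2$, and finite generation is also shown there. The case $q=2$ is the example $(8,15,43)$ of Kurano and Matsuoka~\cite{KM}. What is new is the determination of $u$ and $\HC$. We construct the curves as well, because the proof uses their equations.

\begin{proof}[Proof of Theorem~\ref{main3}]
Put $r=qt-1$. Direct calculation gives
\begin{gather*}
b=aq-1=r+q(q+1),\qquad c=q(q+1)(r-q)+1,\\
ar=bt-q-1,\qquad ar^2-bc=q+1.
\end{gather*}
Since $b=aq-1$, $q\mid a$ and $t\mid b$, the integers $a,b,c$ are pairwise coprime. Put $L=arA-E$, so that $L^2=(q+1)/bc>0$.

Put $f=y^t-x^{q^2}z$, $v=y^a/x^b$ and $w=x^{q^2}z/y^t$. The Laurent monomials of degree $mar$ are
\[
x^{mr}v^\alpha w^\beta=x^{mr-b\alpha+q^2\beta}\,y^{a\alpha-t\beta}\,z^\beta,\qquad(\alpha,\beta)\in\zz^2.
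\]
For $m=q$ and $m=t$, the triangle $\Delta_{mar}$ contains the following lattice triangle.
\[
\begin{array}{c|l|l}
m&\text{vertices}&\text{monomials}\\ \hline
q&(0,0),\ (q-1,0),\ (q,q+1)&x^{qr},\ x^{q^2-1}y^{a(q-1)},\ yz^{q+1}\\
t&(0,0),\ (q^2-1,0),\ (t,a)&x^{tr},\ y^{a(q^2-1)},\ x^qz^a
\end{array}
\]
Each has area $(m^2-1)/2$ and $m+1$ boundary lattice points, hence $\binom{m+1}2+1$ lattice points. So it supports a non-zero $\eta_m\in[\gp^{(m)}]_{mar}$. By Lemmas~\ref{tent} and~\ref{EU}, the first and the third monomial both occur in $\eta_m$. Normalize the coefficient of $x^{mr}$ to be $1$. Setting $w=1$ in $\eta_m/x^{mr}$ gives a polynomial of degree $m$ in $v$ which vanishes to order $m$ at $v=1$. Hence
\begin{equation}\label{modf}
\eta_m/x^{mr}\equiv(1-v)^m\pmod{w-1}.
\end{equation}
In particular $\eta_m\notin\gp^{(m+1)}$.

We claim that $\eta_q$ is irreducible. Each of its factors contains a power of $x$, so has degree divisible by $a$. Modulo $x$, $\eta_q$ is a non-zero scalar multiple of $yz^{q+1}$. So if $\eta_q$ is a product of two factors, one of them has degree $kc$ with $k\le q+1<a$. Then $k=0$, as claimed. Thus $\eta_q$ defines a prime divisor $D_q\in|qL|$, and $L$ is nef.

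By (\ref{modf}), there is $\xi\in S$ with
\[
\eta_t^{\,q}-\eta_q^{\,t}=f\xi.
\]
It is non-zero since $\eta_q$ is irreducible and $q\nmid t$. It lies in $\gp^{(r)}$ and has degree $(r+1)ar-bt=bc$. Since $(bcA-rE).L=0$ and $L$ is nef, every component of the corresponding member of $|bcA-rE|$ is orthogonal to $L$. Its class is then proportional to $bcA-rE$, and $bc<r\sqrt{abc}$. By (N2), $\xi$ is a scalar multiple of a power of the negative curve.

Modulo $y$, $\xi$ is a Laurent monomial times $(1+\theta)^q-1$, where $\theta$ is a non-zero multiple of $x^{q-tr}z^a$. As $q\ge2$, this has a simple factor which is not a monomial. So $\xi$ itself is the negative curve, and $L_m=mL$.

Since $q<t\le r-1$, Lemma~\ref{basic}~(2) shows that $\xi$ divides neither $\eta_q$ nor $\eta_t$. Hence $q,t\in\HC$. They are coprime, so $u=1$.

Finally let $m\in\HC$, and take a member of $|mL|$ disjoint from $C$. Each of its prime components $D$ is orthogonal to $C$, so $D\sim NL$ for an integer $N>0$. It suffices to show that $N$ lies in the semigroup generated by $q$ and $t$. We may assume $D\ne D_q$ and $t\nmid N$.

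As $\gcd(t,ar)=1$, neither $Nar$ nor $qar$ is divisible by $b$. So both $D$ and $D_q$ pass through the vertex $V_+(x,z)$. Their local intersection number there is at least $1/b$, since $bD$ is Cartier at this point. Therefore
\[
\frac{Nq(q+1)}{bc}=D.D_q\ge\frac1b.
\]
This gives $N>r-q\ge qt-q-t$, and every such integer lies in the semigroup generated by $q$ and $t$.
\end{proof}

\begin{Example}
Let $(a,b,c)=(5,7,11)$ and $L=20A-E$. The spaces $S_{20},S_{40},S_{60},S_{77}$ have dimensions $1,4,7,11$. Hence $[\gp]_{20}=0$, while $[\gp^{(2)}]_{40}$, $[\gp^{(3)}]_{60}$ and $[\gp^{(4)}]_{77}$ are non-zero.

The polynomial $x^8+xy^5+yz^3-3x^3y^2z$ has order $2$ along $\gp$, and it is irreducible by the argument used for $\eta_q$. Since $L^2>0$, the divisor $L$ is nef. We have $(77A-4E).L=0$ and $\gcd(77,4)=1$. So, as above, a non-zero element of $[\gp^{(4)}]_{77}$ is the negative curve. It follows that
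\[
r=4,\qquad u=1,\qquad\HC=\{2,3,4,\dots\}.
\]

Moreover $(K_X+C).L<0$, so $h^1(\oo_C)=h^0(K_X+C)=0$ and $C\simeq\pp^1$. Thus the vanishing hypothesis in \cite[Theorem~3.1]{Ku} cannot be omitted. For $f=x^5-y^2z$ we have $h(52)=3$ and $h(27)=2$, so the condition EU holds. Hence the exception described in Theorem~\ref{main2}~(2) does occur.
\end{Example}

\begin{thebibliography}{99}
\bibitem{CLTU} A.-M. Castravet, A. Laface, J. Tevelev and L. Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. \textbf{800} (2023), 1--44.
\bibitem{Cu} S. D. Cutkosky, \emph{Symbolic algebras of monomial primes}, J. Reine Angew. Math. \textbf{416} (1991), 71--89.
\bibitem{GK} J. L. Gonz\'alez and K. Karu, \emph{Some non-finitely generated Cox rings}, Compos. Math. \textbf{152} (2016), 984--996.
\bibitem{GGK1} J. Gonz\'alez-Anaya, J. L. Gonz\'alez and K. Karu, \emph{Constructing non-Mori Dream Spaces from negative curves}, J. Algebra \textbf{539} (2019), 118--137.
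\bibitem{GGK2} J. Gonz\'alez-Anaya, J. L. Gonz\'alez and K. Karu, \emph{The geography of negative curves}, arXiv:2104.03950.
\bibitem{GNW} S. Goto, K. Nishida and K.-i. Watanabe, \emph{Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question}, Proc. Amer. Math. Soc. \textbf{120} (1994), 383--392.
\bibitem{GS} E. Grifo and A. Seceleanu, \emph{Symbolic Rees algebras}, arXiv:2012.01617.
\bibitem{Hu} C. Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987), 293--318.
\bibitem{IK} T. Inagawa and K. Kurano, \emph{Some necessary and sufficient condition for finite generation of symbolic Rees rings}, arXiv:2204.01889.
\bibitem{Ku} K. Kurano, \emph{Symbolic Rees algebras of space monomial primes of degree $5$}, arXiv:2601.15692.
\bibitem{KM} K. Kurano and N. Matsuoka, \emph{On finite generation of symbolic Rees rings of space monomial curves and existence of negative curves}, J. Algebra \textbf{322} (2009), 3268--3290.
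\bibitem{KN} K. Kurano and K. Nishida, \emph{Infinitely generated symbolic Rees rings of space monomial curves having negative curves}, Michigan Math. J. \textbf{68} (2019), 409--445.
\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
\end{thebibliography}
\end{document}
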